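\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Mixing of delayed Brownian motion]{A short proof of mixing for Brownian motion delayed by inverse subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60G10; Secondary 60G51, 60F20, 37A25}

\begin{abstract}
Magdziarz and Schilling proved that the increments of a Brownian motion, time-changed by the stationary version of an inverse subordinator, form a mixing sequence. We give a short proof of this theorem under the same hypotheses. The Hewitt--Savage zero-one law shows that a tail event of the sequence depends only on the initial delay, and the small increments of the subordinator show that it does not depend on the delay either. No renewal theorem is used. The conclusion, a trivial tail $\sigma$-algebra, is stronger than mixing.
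\end{abstract}

\maketitle

\section{Introduction}

Let $T(\tau)$, $\tau\geq 0$, be a subordinator without drift on a probability space $(\Omega,\mathcal F,\PP)$. Its Laplace exponent $f$ and L\'evy measure $\nu$ are given by
\[
    \E\, e^{-uT(\tau)}=e^{-\tau f(u)},\qquad
    f(u)=\int_{(0,\infty)}(1-e^{-ux})\,\nu(dx).
\]
Throughout, as in \cite[Section 3]{MS},
\[
    \nu(0,\infty)=\infty
    \quad\text{and}\quad
    \mu:=\E\, T(1)<\infty .
\]
By the first condition, $T$ is a.s.\ strictly increasing. The second one allows us to choose a \emph{delay} $T_0\geq 0$ with probability density $\nu(y,\infty)/\mu$, $y>0$. Let $B$ be a standard Brownian motion, and let $T_0$, $T$ and $B$ be independent. The delayed subordinator and its inverse are
\[
    \tilde T(\tau)=T_0+T(\tau),\qquad
    \tilde S(t)=\inf\{\tau>0\,:\,\tilde T(\tau)>t\}.
\]
The process $B(\tilde S(t))$ models a diffusing particle which is held in a trap during each jump of $T$. We are concerned with its increments
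\begin{equation}\label{increments}
    \tilde Y(n)=B(\tilde S(n+1))-B(\tilde S(n)),\qquad n\in\N=\{0,1,2,\dots\}.
\end{equation}
This is the notation of \cite{MS} with the superscript $f$ omitted. The law of $T_0$ makes $\tilde Y$ stationary, cf.\ \cite{HS,Lageras,KM}.

The main theorem of Magdziarz and Schilling \cite{MS} says that $\tilde Y$ is ergodic and mixing. Their proof combines the renewal theorem with the method of moments, the moment formulas of Lager{\aa}s \cite{Lageras}, and two inductions based on recursions of Kaj and Martin-L\"of \cite{KM}. Another natural approach is through the overshoot $\tilde T(\tilde S(t))-t$, which is a Markov process. The work then lies in the convergence of overshoots. Weak convergence is a form of the renewal theorem, see Bertoin, van Harn and Steutel \cite{BHS}; convergence in total variation and $\beta$-mixing were obtained by D\"oring and Trottner \cite{DT} under additional assumptions.

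The proof given here needs neither moment formulas nor any limit theorem for renewal measures or overshoots. It rests on one observation: removing an initial piece of the path of $(T,B)$, and adding the increment of $T$ over this piece to the delay, changes only finitely many terms of $\tilde Y$. Together with the Hewitt--Savage law, this shows that all tail events of $\tilde Y$ are trivial.

The ingredients are classical. Steps II and III of Lemma \ref{lem-tail} adapt the well-known proof of the Choquet--Deny theorem \cite{CD} by means of the Hewitt--Savage law, cf.\ \cite{DSW,Meyer}. Blackwell and Freedman \cite{BF} used the same law to determine the tail $\sigma$-algebra of a recurrent Markov chain. The closest earlier tail result known to us is Totoki's theorem \cite{Totoki} that the special flow of a non-lattice renewal process is a $K$-flow; see also \cite{Blanchard,Ledrappier}. Our contribution is the direct application of these ideas to \eqref{increments}. Of the results just mentioned, we use only the Hewitt--Savage law.

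Section 2 turns the above observation into an identity for paths and, for completeness, rederives the stationarity of $\tilde Y$. Section 3 contains the main theorem and its proof.

\section{Shifts of trajectories}

Let $D$ be the set of c\`adl\`ag paths $z=(a,b):[0,\infty)\to\R^2$ such that $z(0)=0$ and $a$ is non-decreasing and unbounded, with the $\sigma$-algebra generated by the evaluations. After discarding a null set, the L\'evy process $Z=(T,B)$ has all its paths in $D$. For $s\geq 0$ put $\theta_s z=z(s+\cdot)-z(s)$, and for all $t\in\R$ put
\[
    S(t,z)=\inf\{\tau>0\,:\,a(\tau)>t\},\qquad
    \Delta(t,z)=b(S(t+1,z))-b(S(t,z)).
\]
Both functions are jointly measurable, since the paths are right-continuous. In this notation $\tilde S(t)=S(t-T_0,Z)$ and
\[
    \tilde Y(n)=\Delta(n-T_0,Z).
\]

\begin{lemma}\label{lem-shift}
Let $z=(a,b)\in D$ and $s\geq 0$. If $S(t,z)\geq s$, in particular if $t\geq a(s)$, then
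\[
    \Delta(t,z)=\Delta(t-a(s),\theta_s z).
\]
\end{lemma}

\begin{proof}
For $r\geq t$ the set $\{\tau>0:a(\tau)>r\}$ is a half-line with endpoint $S(r,z)\geq s$. Hence
\[
    S(r,z)=\inf\{\tau>s\,:\,a(\tau)>r\}=s+S(r-a(s),\theta_s z).
\]
Use this for $r=t$ and $r=t+1$; the term $b(s)$ cancels in the increment.
\end{proof}

The next lemma is known, cf.\ \cite{HS} and \cite[Lemma 1]{KM}, and it is part of the setting in \cite{MS}. As in \cite{KM}, we check that the overshoot has the law of the delay.

\begin{lemma}\label{lem-stat}
The sequence $\tilde Y$ is stationary.
\end{lemma}

\begin{proof}
Put $\sigma=\tilde S(1)$ and $H=\tilde T(\sigma)-1\geq 0$. By Lemma \ref{lem-shift}, $\tilde Y(n+1)=\Delta(n-H,\theta_\sigma Z)$ for all $n\in\N$. Since $\sigma$ is a finite stopping time of the right-continuous filtration generated by $T_0$ and $Z$, the process $\theta_\sigma Z$ is a copy of $Z$ independent of $H$. So it suffices to show that $H$ has the law of $T_0$.

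For $u>0$, Fubini's theorem gives $\E\, e^{-uT_0}=f(u)/(\mu u)$. Thus the measure $\int_0^\infty\PP(\tilde T(\tau)\in dy)\,d\tau$ has Laplace transform $1/(\mu u)$, i.e.\ it equals $dy/\mu$ on $[0,\infty)$. As $\tilde T\leq 1$ before time $\sigma$ and $\tilde T>1$ after it,
\[
    \frac{e^{-u}}{\mu u}
    =\int_1^\infty e^{-uy}\,\frac{dy}{\mu}
    =\E\int_\sigma^\infty e^{-u\tilde T(\tau)}\,d\tau
    =\frac{\E\, e^{-u(1+H)}}{f(u)} .
\]
Therefore $\E\, e^{-uH}=\E\, e^{-uT_0}$.
\end{proof}

\section{Ergodic properties}

Let $\mathcal B$ be the product $\sigma$-algebra on $\R^\N$, let $\QQ$ be the law of $\tilde Y$, and let $R$ be the left shift, which preserves $\QQ$ by Lemma \ref{lem-stat}. The sequence $\tilde Y$ is \emph{ergodic} if $\QQ(A)\in\{0,1\}$ for every $A\in\mathcal B$ with $R^{-1}A=A$. It is \emph{mixing} if
\begin{equation}\label{mixing}
    \lim_{n\to\infty}\QQ(A\cap R^{-n}C)=\QQ(A)\,\QQ(C)
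    \qquad\text{for all } A,C\in\mathcal B.
\end{equation}
The $\sigma$-algebras $\mathcal B_n=R^{-n}\mathcal B$ decrease to the \emph{tail $\sigma$-algebra} $\mathcal B_\infty=\bigcap_n\mathcal B_n$. Changing finitely many terms of a sequence does not affect its membership in a set $A\in\mathcal B_\infty$.

We use three textbook facts, cf.\ \cite{Kallenberg}.
\begin{itemize}
\item \emph{The Hewitt--Savage law.} A measurable real function of an i.i.d.\ sequence of random elements which is invariant under finite permutations of the sequence is a.s.\ constant.
\item \emph{Lebesgue's differentiation theorem.} If $h$ is a bounded measurable function on $\R$, then $p^{-1}\int_x^{x+p}h(y)\,dy\to h(x)$ as $p\searrow 0$ for almost all $x$.
\item \emph{Backward martingale convergence.} For every $A\in\mathcal B$ we have $\QQ(A\,|\,\mathcal B_n)\to\QQ(A\,|\,\mathcal B_\infty)$ in $L^1(\QQ)$.
\end{itemize}

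\begin{theorem}\label{thm-main}
The sequence $\tilde Y$ from \eqref{increments} is ergodic and mixing. Moreover, for each $A$ the convergence in \eqref{mixing} is uniform in $C$.
\end{theorem}

The theorem will follow at once from a zero-one law.

\begin{lemma}\label{lem-tail}
If $A\in\mathcal B_\infty$, then $\QQ(A)\in\{0,1\}$.
\end{lemma}

\begin{proof}
We treat the delay as a parameter $x\in\R$ and define the measurable functions
\[
    F(x,z)=\mathbf 1_A\big((\Delta(n-x,z))_{n\in\N}\big),\qquad
    h(x)=\E\, F(x,Z).
\]
Then $\QQ(A)=\E\, h(T_0)$. Since $T_0$ has a density, it is enough to prove that $h=0$ a.e.\ or $h=1$ a.e.

By Lemma \ref{lem-shift}, $\Delta(n-x,z)=\Delta(n-x-a(s),\theta_s z)$ for all $n\geq x+a(s)$. As $A$ is a tail set, we obtain
\begin{equation}\label{key}
    F(x,z)=F(x+a(s),\theta_s z)
    \qquad\text{for all } x\in\R,\ s\geq 0,\ z=(a,b)\in D.
\end{equation}

\smallskip\noindent
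Step I. \emph{The function $h$ takes only the values $0$ and $1$.}
Fix $x$. The path $Z$ is the concatenation of the i.i.d.\ pieces $(\theta_jZ)|_{[0,1]}$, $j\in\N$. Permuting the first $k$ pieces gives a path in $D$ with the same $T(k)$ and the same $\theta_kZ$. By \eqref{key} with $s=k$, it also has the same value of $F(x,Z)$. The Hewitt--Savage law shows that the indicator $F(x,Z)$ is a.s.\ constant, so $h(x)\in\{0,1\}$.

\smallskip\noindent
Step II. \emph{The function $h$ has arbitrarily small periods, up to null sets.}
Since $\theta_sZ$ is a copy of $Z$ independent of $T(s)$, taking expectations in \eqref{key} gives $h(x)=\E\, h(x+T(s))$. By Step I this forces
\[
    h(x+T(s))=h(x)\quad\text{a.s., for every } x\in\R \text{ and } s\geq 0.
\]
By Fubini's theorem, for almost every $\omega$ all the numbers $p_k=T(1/k,\omega)$, $k\geq 1$, satisfy $h(\cdot+p_k)=h$ a.e. Fix such an $\omega$ for which $T$ is strictly increasing. Then $p_k>0$, and $p_k\to 0$ by right-continuity.

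\smallskip\noindent
Step III. \emph{The function $h$ is a.e.\ constant.}
By periodicity, the average $p_k^{-1}\int_x^{x+p_k}h(y)\,dy$ does not depend on $x$. As $k\to\infty$, it tends to $h(x)$ for almost all $x$. Hence $h$ is a.e.\ equal to a constant, which is $0$ or $1$ by Step I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Invariant sets belong to $\mathcal B_\infty$, so Lemma \ref{lem-tail} gives ergodicity. For $A,C\in\mathcal B$ we have $R^{-n}C\in\mathcal B_n$ and $\QQ(R^{-n}C)=\QQ(C)$, whence
\[
    \big|\QQ(A\cap R^{-n}C)-\QQ(A)\,\QQ(C)\big|
    \leq\int\big|\QQ(A\,|\,\mathcal B_n)-\QQ(A)\big|\,d\QQ .
\]
The right-hand side does not involve $C$. It tends to $0$ by backward martingale convergence, because $\QQ(A\,|\,\mathcal B_\infty)=\QQ(A)$ a.s.\ by Lemma \ref{lem-tail}.
\end{proof}

\begin{rem}
We used neither the Gaussian law of $B$ nor the independence of $B$ and $T$. Theorem \ref{thm-main} therefore holds, with the same proof, whenever $(T,B)$ is a L\'evy process independent of $T_0$ and $T$ is as in the Introduction. The finiteness of $\mu$ and the particular law of $T_0$ are needed only for stationarity: Lemma \ref{lem-tail} is valid for any delay with a density, even if $\mu=\infty$.
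\end{rem}

\end{document}
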